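# A short proof of the corner bifurcation theorem for piecewise-smooth Van der Pol systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts and Glendinning classified the bifurcation that occurs when the equilibrium of a Van der Pol system crosses a corner of the critical curve. It is either Hopf-like or a super-explosion, and either kind can be subcritical. We give a self-contained proof using the energy, one local Lyapunov function and two straight lines. No bifurcation theorem, shadow system or invariant manifold is used, and no return map is computed.

## 1. The theorem

Consider

$$\dot x=F(x)-y,\qquad \dot y=\sigma^2(x-\lambda),\qquad \sigma=\sqrt\epsilon>0. \tag{1}$$

Here $F=g$ on $x\le0$ and $F=h$ on $x\ge0$, where $g,h$ are $C^1$ and

$$g(0)=h(0)=0,\qquad a:=h'(0)>0,\qquad b:=-g'(0)>0.$$

As in [1], the graph of $F$ is **'2'-shaped**. This means that $F$ decreases strictly on $(-\infty,0]$, increases strictly on $[0,x_M]$ to the value $H=F(x_M)$, and then decreases strictly. The outer branches reach $F(x_L)=H$ and $F(x_R)=0$ at points $x_L<0$ and $x_R>x_M$. The shape is specified by a figure in [1], and the trapping region constructed there needs these two points. Put $L=x_R-x_L$.

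The *singular cycle* $\Gamma_0$ consists of the graph of $F$ over $[x_L,0]\cup[x_M,x_R]$ and the segments $[0,x_R]\times\{0\}$ and $[x_L,x_M]\times\{H\}$.

The only equilibrium is $p=(\lambda,F(\lambda))$. A *cycle* is a nonconstant periodic orbit, and *stable* means orbitally Lyapunov stable. The stable cycles we construct are asymptotically stable whenever they are isolated.

**Theorem** (Roberts and Glendinning [1, Theorem II.5]). *The equilibrium attracts for $\lambda<0$. For $0<\lambda<x_M$ it repels, every other orbit tends to a cycle, and there is a stable cycle. Given $\lambda_1\in(0,x_M)$, there is $\epsilon_0>0$ such that the following hold for $0<\epsilon<\epsilon_0$.*

**(i)** *If $a<2\sqrt\epsilon$, cycles are born from the corner in a Hopf-like bifurcation at $\lambda=0$.*

- *If $b>a$, it is supercritical: there is a stable cycle of size $O(\lambda)$ for small $\lambda>0$, and no cycle near the corner for small $\lambda\le0$.*
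- *If $b<a$, it is subcritical: there is an unstable cycle of size $O(|\lambda|)$ for small $\lambda<0$, and no cycle near the corner for small $\lambda\ge0$.*

**(ii)** *If $a>2\sqrt\epsilon$, the bifurcation is a super-explosion. For $0<\lambda\le\lambda_1$ every cycle is a relaxation oscillation: it surrounds the corner and the fold, and tends to $\Gamma_0$ in Hausdorff distance as $\epsilon\to0$, uniformly in $\lambda$.*

- *If $b\ge2\sqrt\epsilon$, there is no cycle for any $\lambda<0$.*
- *If $b<2\sqrt\epsilon$, a stable cycle coexists with the attracting equilibrium for all small $\lambda<0$.*

For fixed $F$, one could make (i) and the last clause vacuous by shrinking $\epsilon_0$. We prove them for **every** $\epsilon>0$. The other two assertions of (ii) use smallness of $\epsilon$ only through explicit inequalities.

### Previous work

Desroches et al. [2] discovered super-explosion in piecewise-linear systems. The nonlinear theorem is proved in [1] from five ingredients:

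- a hexagonal trapping region;
- the nonsmooth Hopf theorem of Simpson and Meiss [3], for $a,b<2\sigma$;
- a shadow-system comparison lemma, for $a<2\sigma<b$;
- tracking of strong stable and unstable trajectories;
- a separate spiral construction, for $b<2\sigma<a$.

Roberts [4] extends this method to more general slow equations. Simpson [5] proves the local focus/focus and focus/node results for general planar systems, with uniqueness, by expanding Poincaré maps. For piecewise-linear systems, Carmona, Fernández-Sánchez and Novaes [6] give a simple proof of uniqueness. I know of no proof of the whole theorem other than that of [1, 4].

### What is new

The contribution is the proof. A single inequality, (6), replaces the Simpson–Meiss theorem, the shadow lemma and the spiral construction. It needs only $C^1$ branches. The lines $y=\pm\sigma x$ replace the strong stable and unstable trajectories. Together with the energy, they also give explicit $O(\sqrt\epsilon)$ bounds for the relaxation oscillation, which are not in [1].

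Beyond elementary facts about planar flows and Lyapunov functions, we quote only the Poincaré–Bendixson theorem: if a bounded forward orbit of a locally Lipschitz planar field accumulates at no equilibrium, then it is a cycle or spirals onto one.

## 2. The energy: existence of stable cycles

Write $u=x-\lambda$ and $s_+=\max(s,0)$. For any level $m$,

$$E_m=\sigma^2u^2+(y-m)^2\qquad\text{satisfies}\qquad \dot E_m=2\sigma^2u\,(F(x)-m). \tag{2}$$

Take $m=F(\lambda)$. The line $u=0$ contains no orbit other than $p$, so $p$ attracts for $\lambda<0$ and repels for $0<\lambda<x_M$. Also, $u(F(x)-F(\lambda))$ must change sign on any cycle. Hence **$F$ is not monotone on the $x$-range of a cycle, and there is no cycle for $\lambda\le x_L$.**

A cycle surrounds $p$ and crosses each of the two vertical half-lines from $p$ once. Where $\dot x=0$ we have $\ddot x=-\sigma^2u$, so $x$ has just one minimum $A<\lambda$ and one maximum $B>\lambda$. The cycle therefore consists of two graphs

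$$y_-(x)<F(x)<y_+(x),\qquad A<x<B,$$

which meet on the graph of $F$ at $A$ and $B$. The lower arc runs rightwards and the upper arc runs leftwards.

Define $\delta>0$ by

$$\delta^2-(\delta-H)_+^2=\sigma^2L^2.$$

The left side is strictly increasing and unbounded. We have $\delta\ge\sigma L$, with equality when $\sigma L\le H$. Let $P$ be the return map, where defined, of the half-line $\Sigma=\{x=\lambda,\ y>F(\lambda)\}$.

**Lemma 1.** *Let $x_L<\lambda<x_M$. Forward orbits are bounded, every cycle lies in $-\delta\le y\le H+\delta$, and $P(y)<y$ for $y>H+\delta$.*

*Proof.* Let $e,\tilde e$ be the distances from $y$ to $[0,H]$ at two consecutive crossings of $x=\lambda$. We claim that

$$\tilde e^{\,2}\le(e-H)_+^2+\sigma^2L^2. \tag{3}$$

Consider an arc in $x\le\lambda$; the other case is symmetric under $(x,y)\mapsto(-x,H-y)$. Along the arc, $y$ and $E_0$ are nonincreasing. We may assume it ends at a negative height, since otherwise $\tilde e=0$.

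Let $(x_1,y_1)$ be its last point with $y\ge0$ or $x\le x_L$. Then $x_L\le x_1\le\lambda$ and $y_1\le0$, and

$$\tilde e^{\,2}\le E_0(x_1,y_1)\le\sigma^2L^2+y_1^2.$$

If $y_1<0$, this point ends an excursion into $x<x_L$ that began at a height in $[H,H+e]$. During the excursion $E_H$ is nonincreasing, so $H-y_1\le e$. This proves (3).

By (3), $\tilde e<e$ if $e>\delta$, and $\tilde e\le\delta$ if $e\le\delta$. The extremes of $y$ on a cycle lie on $x=\lambda$, so the last two assertions follow. Orbits are bounded because their crossings are bounded, $E_0$ is nonincreasing in $x\le\lambda$, and $E_H$ is nonincreasing in $x\ge\lambda$. ∎

**Lemma 2.** *Let $x_L<\lambda<x_M$. Let $K$ be $p$ or a cycle, and suppose it is asymptotically stable from outside in backward time. Then every orbit outside $K$ tends to a cycle, and*

$$y_*=\inf\{y\text{ above }K:\ P(y)<y\}$$

*lies on a stable cycle surrounding $K$.*

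*Proof.* Orbits outside $K$ are bounded and cannot accumulate on $K$, so they tend to cycles. Thus $P$ is defined, continuous and increasing above $K$. Just above $K$ it has no fixed point and its iterates cannot tend to $K$, so $P(y)>y$ there. By Lemma 1, $y_*$ is finite, and it is a fixed point.

We have $P(\alpha)\ge\alpha$ for $\alpha<y_*$, and $P(\beta)<\beta$ for some $\beta>y_*$ arbitrarily close to $y_*$. So $y_*$ has arbitrarily small neighbourhoods $[\alpha,\beta]$ that $P$ maps into themselves. ∎

Taking $K=p$ proves the opening assertions of the Theorem.

## 3. One Lyapunov function: part (i) and coexistence

**Proposition 3.** *Let $\sigma>0$ be arbitrary. There is a disc $U$ about the origin such that (a) and (b) hold for small $|\lambda|$.*

*(a) Let $a<\min(b,2\sigma)$. For $\lambda\le0$ no cycle meets $U$. For $\lambda>0$ all cycles meeting $U$ lie within $O(\lambda)$ of the origin, and there is a stable one.*

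*(b) Let $b<\min(a,2\sigma)$. For $\lambda\ge0$ no cycle meets $U$. For $\lambda<0$ there is an unstable cycle within $O(|\lambda|)$ of the origin, and a stable cycle surrounds $U$.*

*(c) Let $a=b<2\sigma$. Then there are cycles shrinking to the origin, with parameters $\lambda$ tending to $0$.*

This contains part (i). Since (b) allows $a>2\sigma$, it also contains the coexistence clause of (ii).

*Proof.* Put

$$v=\frac{y-F(\lambda)}\sigma,\qquad f(u)=\frac{F(\lambda+u)-F(\lambda)}\sigma,\qquad k=\frac{f(u)}u.$$

The secant slope $k$ is uniformly bounded near the corner, and its value at $u=0$ is immaterial. In this proof dots refer to the time $\sigma t$, so $\dot u=f(u)-v$ and $\dot v=u$. In polar coordinates $(u,v)=(r\cos\theta,r\sin\theta)$,

$$\dot r/r=k\cos^2\theta,\qquad \dot\theta=1-k\sin\theta\cos\theta. \tag{4}$$

Constants $C_i>0$ below are independent of small $\lambda$.

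**(a)** Choose $c$ with $a/\sigma<c<\min(b/\sigma,2)$. The idea is to compare $f$ with the symmetric corner $c|u|$, all of whose nonconstant orbits are closed. Its first integral is $\log r+G(\theta)$, where

$$G'(\theta)=-\frac{c\,|\cos\theta|\cos\theta}{q(\theta)},\qquad q(\theta)=1-c\,|\cos\theta|\sin\theta\in[1-\tfrac c2,\,2].$$

The function $G$ is $2\pi$-periodic, because $G'$ changes sign under $\theta\mapsto\pi-\theta$. Along our system, (4) gives

$$\frac{\dot r}r+G'(\theta)\dot\theta=\frac{u\,(f(u)-c|u|)}{r^2q(\theta)}. \tag{5}$$

Choose $\gamma>0$ and $0<\rho<x_M$ such that $F'/\sigma\le c-\gamma$ on $(0,\rho]$ and $F'/\sigma\le-c-\gamma$ on $[-\rho,0)$. Let $|x|,|\lambda|\le\rho$. Integrating between $\lambda$ and $x$ gives

$$f(u)\le(c-\gamma)u\quad(u>0),\qquad f(u)\ge(c+\gamma)|u|-2c\lambda_+\quad(u<0).$$

So (5) is at most $-\frac\gamma2\cos^2\theta+C_1\lambda_+/r$.

A small correction gives strict decrease near $\cos\theta=0$ as well. The time derivative of $\sin\theta\cos\theta$ is

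$$(2\cos^2\theta-1)\dot\theta\le-1+C_2|\cos\theta|\le-\tfrac12+\tfrac12C_2^2\cos^2\theta.$$

With $\eta=\gamma/C_2^2$, it follows that

$$W=\log r+G(\theta)+\eta\sin\theta\cos\theta\qquad\text{satisfies}\qquad \boxed{\ \dot W\le-\frac\eta2+\frac{C_1\lambda_+}r.\ } \tag{6}$$

The sublevel sets of $W$, with $p$ included, are homothetic star-shaped discs whose shape does not depend on $\lambda$. Fix one of them, $D\subset\{r\le\rho/2\}$. For small $|\lambda|$ it contains a fixed disc $U$ about the corner.

If $\lambda\le0$, then by (6) every orbit in $D$ stays there and tends to $p$. So no cycle meets $D$.

If $\lambda>0$ is small, then by (6) every orbit in $D$ enters and remains in a sublevel set of radius $O(\lambda)$. Thus all cycles meeting $D$ lie in that set. The orbit from $\Sigma\cap\partial D$ returns to $\Sigma$ strictly lower. Hence the stable cycle given by Lemma 2 with $K=p$ meets $D$. This proves (a).

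Since $p$ repels, the orbit from $\Sigma\cap\partial D$ spirals from outside onto a cycle $K$, which must be the outermost cycle in $D$. This conclusion, like (6), uses $F$ only near $0$.

**(b)** The substitution $(x,t,\lambda)\mapsto(-x,-t,-\lambda)$ preserves the form of (1) and exchanges $a$ and $b$. So there is no cycle meeting $D$ for $\lambda\ge0$. For $\lambda<0$, the outermost cycle $K$ meeting $D$ has size $O(|\lambda|)$ and repels from outside. Lemma 2, applied to the original system, gives a stable cycle surrounding $K$. That cycle cannot meet $D$, so it surrounds $U$.

**(c)** Near the corner, $|k|$ is bounded by a constant less than $2$. By (4), small orbits turn about $p$, and during one turn $r$ changes by at most a fixed factor $M$. Start on $\Sigma$ at a small radius $r_0$. If $\lambda=Mr_0$, the whole turn lies in $x\ge0$, so $r$ increases. If $\lambda=-Mr_0$, it lies in $x\le0$, so $r$ decreases. For some intermediate $\lambda$ the orbit closes. ∎

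## 4. Two lines: the rest of part (ii)

We return to the original time. For $s=\pm\sigma$,

$$z=y-sx\qquad\text{satisfies}\qquad \dot z=s\,\bigl(z+2sx-F(x)\bigr)-\sigma^2\lambda. \tag{7}$$

**Proposition 4.** *Suppose $g(x)\ge2\sigma|x|$ for all $x\le0$ with $g(x)\le H+\delta$. Then there is no cycle for $\lambda\le0$.*

*Proof.* By Section 2, a cycle would have $\lambda>x_L$ and $A<0<B$. By Lemma 1, the hypothesis applies on $[A,0]$. There (7), with $s=-\sigma$, gives $\dot z\ge-\sigma z$, so a positive $z$ stays positive. But the cycle enters $x<0$ with $z=y_+(0)>0$ and leaves with $z=y_-(0)<0$. ∎

**Proposition 5.** *Let $a>2\sigma$, and let $\xi\in(0,x_R)$ be the least positive root of $h(x)=2\sigma x$. Consider either*

- *any cycle with $0<\lambda<x_M$ and $F(\lambda)+\sigma\lambda\le H$, or*
- *when $b<2\sigma$, the stable cycle of Proposition 3(b) with $\lambda<0$ small.*

*Then $A<0$ and $B>\xi$, so the amplitude does not shrink as $\lambda\to0$. If also $\xi\ge x_M$ and $F(\lambda)\le H-\delta$, then*

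$$\begin{aligned}|y_-|&\le2\delta\ \text{ on }[0,B],&\qquad |y_+-F|&\le\sigma(B-A)\ \text{ on }[x_M,B],\\ |y_+-H|&\le\delta\ \text{ on }[A,x_M],&\qquad |y_--F|&\le\sigma(B-A)\ \text{ on }[A,0].\end{aligned}\tag{8}$$

*Proof.* We first bound the descent of the upper arc. Suppose $B>x_M$. Then $y_+>H$ on $[\lambda,x_M]$, since $y_+(x_M)>H$ and $\dot y\ge0$ there. Suppose also that $y_+(x_1)=m$ for some $x_1<\lambda$ and $m\in[F(\lambda),H]$. By the shape of $F$, we have $F\le m$ on $[x_1,\lambda]$. So $E_m$ is nondecreasing along this part of the arc, and

$$\sigma(\lambda-x_1)>H-m. \tag{9}$$

*The cycle is large.* If $A\ge0$, then $\lambda>0$, and $B>x_M$ because $F$ is not monotone on $[A,B]$. The upper arc ends at height $F(A)<F(\lambda)$, so (9) with $m=F(\lambda)$ gives $\sigma\lambda>H-F(\lambda)$. This contradicts the hypothesis, so $A<0$.

Next, $y_-(0)<\min(0,\sigma\lambda)$. For $\lambda>0$ this is automatic, and for small $\lambda<0$ it holds because the cycle surrounds $U$. On $0\le x\le\xi$, (7) with $s=\sigma$ gives $\dot z\le\sigma(z-\sigma\lambda)$. So $z$ decreases from $y_-(0)$, and

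$$y_-(x)<\sigma x\qquad\text{for }0\le x\le\min(B,\xi).$$

If $B\le\xi$, this contradicts $y_-(B)=F(B)\ge2\sigma B$. Hence $B>\xi$.

*The horizontal sides.* Lemma 1 gives $y_-\ge-\delta$ and $y_+\le H+\delta$. On $[0,\xi]$ we have $y_-<\sigma\xi\le\delta$. On $[\xi,B]$ we have $y_-\le F\le F(\xi)=2\sigma\xi\le2\delta$.

If $y_+(x_1)=H-\delta$ for some $x_1<\lambda$, then $F(x_1)<H$, so $x_1>x_L$. Then $\sigma(\lambda-x_1)<\sigma L\le\delta$, contradicting (9). Hence $y_+>H-\delta$ on $[A,x_M]$.

*The slow sides.* Put $w=F(x)-y$. Then

$$\frac d{dt}(w^2+\sigma^2u^2)=2F'(x)w^2,$$

which is nonpositive for $x<0$ and for $x>x_M$. The two remaining arcs start at $x=A$ and $x=B$ with $w=0$. So $|w|\le\sigma(B-A)$ along them. ∎

**End of the proof of the Theorem.** The quotient $h(x)/x$ has a positive lower bound on $(0,x_M]$, and $g(x)/|x|$ has one on $[x_L-1,0)$. Also $\delta\to0$ as $\sigma\to0$. So for small $\epsilon$ the hypothesis of Proposition 4 holds, $\xi>x_M$, and $F(\lambda_1)\le H-\delta$.

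Proposition 4 then excludes cycles for all $\lambda<0$. Since $\sigma\lambda\le\delta$, Proposition 5 applies to every cycle with $0<\lambda\le\lambda_1$. At the endpoints, (8) gives $|F(A)-H|\le\delta$ and $|F(B)|\le2\delta$. Hence $A\to x_L$ and $B\to x_R$ as $\epsilon\to0$. By (8), the four arcs converge to the four sides of $\Gamma_0$, uniformly in $\lambda$. The remaining assertions were proved in Sections 2 and 3. ∎

## 5. Complements

Nothing in this section is needed for the Theorem.

### The small cycle is unique and hyperbolic

In Proposition 3(a), for small $\lambda>0$, exactly one cycle meets $U$, and it is hyperbolic and attracting. By time reversal, the small cycle in (b) is unique, hyperbolic and repelling.

To see this, use the variables and time of Section 3, and put $Q=r^2\dot\theta=u^2-fv+v^2$. Then

$$\dot Q=f'Q+(k-f')u^2. \tag{10}$$

Consider a cycle meeting $U$ as $\lambda\to0^+$, so that $r=O(\lambda)$.

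- On $x\ge0$, both $k$ and $f'$ equal $a/\sigma+o(1)$. So $k-f'=o(1)$, and $\dot\theta$ lies between positive constants.
- On $x<0$ we have $\lambda\le|u|\le r$ and $\sigma(k-f')=(a+b)\lambda/|u|+o(1)$. So $k-f'$ and $u^2/r^2$ exceed a positive constant.

By (10), $Q$ stays positive in $x<0$. Thus $\theta$ increases by $2\pi$ monotonically, and the time spent in $x\ge0$ is bounded. By (4), $\log r$ gains at least a fixed amount there and loses it at a bounded rate. So the time spent in $x<0$ is bounded below.

Dividing (10) by $Q$ and integrating over a period now gives

$$\oint f'=-\oint (k-f')\,u^2/Q<0.$$

The field is continuous and the cycle crosses $x=0$ transversally, so its multiplier is $\exp\oint f'<1$. If there were two such cycles, the return map between them would have a fixed point of slope at least $1$, which is impossible.

### The role of $\epsilon_0$

Suppose $g$ is convex and $h(x)/x$ is concave on $(0,x_M]$, as in the numerical examples of [1]. Let $\sigma L\le H/2$ and $F(\lambda_1)\le H/2$. Then $b\ge2\sigma$ implies the hypothesis of Proposition 4, and $a>2\sigma$ implies $\xi>x_M$. So $\epsilon_0=(H/2L)^2$ works, however small the corner slopes are.

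No single $\epsilon_0$ works for all $F$. Fix any $\epsilon$, take $b<2\sigma<a$, and fix a small $\lambda<0$. Proposition 3(b) and the proof of Lemma 2 give $\alpha<\beta$ with $P(\alpha)>\alpha$ and $P(\beta)<\beta$. These inequalities survive a uniformly small change of $F$. Steepening $g$ on a tiny interval next to $0$ therefore gives a system with $b>2\sigma$ that still has a cycle for this $\lambda<0$.

### Sources of the ideas

The energy (2) and the comparison of a Liénard system with its mirror image are classical, going back to Liénard and Filippov. Lemma 1 is a quantitative boundedness statement of Dragilev's type. Lyapunov functions built from first integrals of homogeneous systems are used in switched-system theory [7]. The lines in Section 4 play the role of the eigenlines in [1, 2]. For linear $f$, the function $Q$ is the standard inverse integrating factor, which underlies the method of [6].
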